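\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Half the Stake:\\ Collateral Against Front-Running Attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much collateral a smart contract needs to eliminate front-running without third parties or time-locks. Commit-reveal requires each user to deposit essentially the attacker's entire stake. We show that, across all protocols, the threshold is half the stake. Any larger fraction is enough, for any number of users and even if the attacker controls all but one of them, with a number of rounds linear in the length of a message. At one half or below, every protocol needs exponentially many rounds, whatever cryptography it uses. Our protocol relies on oblivious transfer, and this is unavoidable: a protocol with bounded delay that improves on the collateral of commit-reveal by any margin implies (infinitely-often) oblivious transfer. For two users, we also find the order of the optimal delay at every level of collateral, and the exact profit that an attacker retains below the threshold.\\
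\textbf{Keywords}: Front running, MEV, commit-reveal, collateral, fairness, oblivious transfer
\end{abstract}

\section{Introduction}

A front-runner profits by choosing his transaction after seeing someone else's. Canidio and Danos (2023) turn this observation into a definition: they separate attackers from legitimate competitors by asking what a user would do under a ``veil of ignorance.'' They then show that a commit-reveal protocol, run by a smart contract with no outside help, stops the attacks in which the victim's message is hard to guess and leaves legitimate competition in place. The other attacks survive, because a user who has committed can still decide not to reveal.

As an example, suppose that Alice is equally likely to buy or to sell a token. Bob has a trade that earns 1 if it precedes a purchase and loses 1 if it precedes a sale. Made blindly, this trade is worth nothing. Under commit-reveal, Bob commits to it, waits for Alice to reveal, and reveals only if she buys. If silence costs him a deposit $d$, he expects to earn $(1-d)/2$. To deter him, the deposit must equal his whole \emph{stake}, that is, the most he can gain by changing his message once he knows hers. Since the contract cannot tell Bob from Alice, every user must lock up this amount.

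This is a statement about one protocol. A designer could release messages gradually, split them into shares, or use any other cryptographic tool. In this paper we ask what the best such design achieves. We call a protocol \emph{attack-proof} if no attacker, in any application, earns more than he would under the veil of ignorance. Normalize the stake to 1, let $d$ be the deposit of each user, and let $N$ be the number of possible messages. We obtain three results.

\begin{enumerate}
\item \emph{Half the stake is necessary} (Proposition \ref{prop:lower}). An attack-proof protocol needs $\Omega(N)$ rounds if $d<1/2$, $\Omega(\sqrt N)$ rounds if $d=1/2$, and $\Omega(\log N)$ rounds if $1/2<d<1$. A message of 256 bits already has $N=2^{256}$, so the first two cases are impossible in practice.
\item \emph{Anything more than half is sufficient} (Proposition \ref{prop:upper}). If oblivious transfer exists, then for every $d>1/2$ there is an attack-proof protocol that takes $O(\log N)$ rounds after a message-independent setup. The bound does not depend on the number of users, and the attacker may control all of them but one.
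\item \emph{Improving on commit-reveal requires oblivious transfer} (Proposition \ref{prop:ot}). With two users, commit-reveal can be made to work with $d=1-1/N$. Any attack-proof protocol with bounded delay and a smaller deposit implies oblivious transfer for infinitely many key lengths. In particular, hash functions alone cannot do better.
\end{enumerate}

The intuition for the threshold is the following. To defeat silence, a user's message must at some point become recoverable without him, and from then on the others can read it. Of any two users, one reaches this point first. The best a protocol can do is hide who it is, so that an attacker who reads the victim's message believes that his own is already recoverable with probability about one half. The difficulty is that an attacker with several addresses can try again with a second address when the first attempt fails. Our protocol makes him decide on a second attempt that is sure to work before he learns whether he needs it.

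As an extension (Section \ref{sec:two}), we show that all three bounds in the first result are attained with two users. In that case the smallest profit that a protocol can leave to the attacker, when $d<1/2$ and the delay is large but small relative to $N$, is $(1-2d)/4+o(1)$.

\paragraph{Prior work}

Penalties for not revealing go back to Andrychowicz et al.\ (2014) and Bentov and Kumaresan (2014), and are part of the submarine commitments of Breidenbach et al.\ (2018). Ferreira and Weinberg (2020), Chitra et al.\ (2023) and Ganesh and Zhang (2025) bound the collateral that makes particular commit-reveal auctions credible. Garimidi et al.\ (2025) argue informally that penalties large enough to stop speculative attacks on an encrypted mempool would tie up a great deal of capital. Other defenses use a decryption committee (see Passerat-Palmbach, 2026), time-locks (Boneh and Naor, 2000), or a new ordering rule for the chain (Chen et al., 2026). We stay at the level of the smart contract and optimize over all protocols.

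In cryptographic terms, the veil of ignorance is simultaneous broadcast (Chor et al., 1985), and the obstacle is the impossibility of fairness without an honest majority (Cleve, 1986). The closest work is Gordon and Katz (2010). They make the gain from aborting small, for two parties and small domains, by hiding the round in which backup values become correct (see also Moran et al., 2009). They also rule this out for large domains, with an attack that stops at the first correct backup value. We use both ideas: Proposition \ref{prop:lower} is a quantitative development of their attack, and Section \ref{sec:two} adapts their protocol. Beimel et al.\ (2011) use secret-shared backup values among many parties, and show that the Gordon--Katz guarantee fails in general when the number of parties grows. Garay et al.\ (2015) randomize who learns an output first. They show that an attacker who controls all but one of $n$ parties can be held to an unfair outcome with probability $1-1/n$, and no lower in general. Our threshold agrees with this number for two users, but stays at one half for every $n$. Our release times have the form of the private signals in Carlsson and van Damme (1993) and Abreu and Brunnermeier (2003).

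Finally, Lemma \ref{lem:common} is a computational counterpart of the theorem that every nontrivial noisy channel yields oblivious transfer (Kilian, 2000; Cr\'epeau et al., 2004). Haitner, Nissim et al.\ (2018) use near-optimal efficient forecasts to obtain a dichotomy for key agreement, and Haitner, Makriyannis and Omri (2018) apply it to coin flipping. We follow their general plan but reach oblivious transfer, which Haitner et al.\ (2019) derive from protocols with small log-ratio leakage. The passage from correlated samples to Gaussians is an idea of Witsenhausen (1975).

\section{The problem: front-running by falling silent}\label{sec:problem}

There is a smart contract $SC$ and there are $n\ge2$ users. Each user wants $SC$ to execute a message from a set $\Sigma$ with $N\geq2$ elements. A message may contain a bid for priority, and one message may stand for doing nothing.

A \emph{protocol} begins with a setup, which takes place before the users choose their messages, and continues in rounds $1,2,\dots$. Users communicate by posting strings, which are public and are never censored. The contract is deterministic and reads only the posts. In some round it \emph{settles}: for each user, it executes a message and imposes a fine in $[0,d]$. We call $d$ the \emph{collateral}.

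The attacker controls a proper subset of the users, which we can think of as his addresses. The remaining users are honest and follow the protocol. Because pending transactions are public, the attacker sees the honest posts of each round before he chooses his own. We require every protocol to protect honest users: against any efficient attacker, or none, with probability $1-o(1)$ each honest user has her own message executed and pays no fine.

Here $o(1)$ refers to a security parameter $\kappa$, which tends to infinity while $n$, $N$ and $d$ stay fixed. ``Efficient'' means computed by circuits of size polynomial in $\kappa$. Users and contract are efficient, and the contract settles by a polynomial deadline. The attacker's polynomial is arbitrary, which is what excludes time-locks. The \emph{delay} $T$ of a protocol is the expected number of rounds until settlement when everybody is honest, for the worst profile of messages and in the limit superior over $\kappa$. We say that a protocol or a cryptographic primitive \emph{exists} if it exists for $\kappa$ ranging over some infinite set.\footnote{This is the usual ``infinitely-often'' convention, and it matters only in Section \ref{sec:discussion}. Our constructions have negligible error, and they work for all $\kappa$ if the oblivious transfer they use does.}

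\paragraph{Front-running profit.}

An \emph{environment} specifies the attacker's users, a distribution $\mu$ of the profile $a$ of honest messages, and a payoff $u(a,b)\in[0,1]$, where $b$ is the profile executed for the attacker's users.\footnote{Adding a function of $a$ to $u$ changes nothing below. So the restriction is only that, for each $a$, the payoff varies with $b$ by at most 1, the stake.} Under the veil of ignorance, the attacker earns
\[
v\equiv\max_b E_\mu[u(a,b)].
\]
The \emph{front-running profit} $\varepsilon$ of a protocol is the supremum, over environments and efficient attackers, of
\[
\limsup_\kappa E[u(a,b)-\text{fines on the attacker's users}]-v.
\]
The protocol is \emph{attack-proof} if $\varepsilon=0$. Commit-reveal with ideal commitments is attack-proof when $d=1$, because a single fine cancels any gain. We therefore assume $d<1$. All implicit constants below depend on $d$ only.

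\paragraph{An attack on every protocol.}

Call the first two users $A$ and $B$, write $a$ and $b$ for their messages, and fix the messages of all others. The \emph{view} of $A$ after round $t$ consists of $a$, her random tape, the tapes of users $3,\dots,n$, and all posts so far. The view of $B$ is defined in the same way. Round 0 stands for the setup.

Let $\alpha_t$ be the message executed for $A$ if she follows the protocol through round $t$ and is then silent, while everybody else follows it. Define $\beta_t$ likewise for $B$. The key observation is that $\alpha_t$ is an efficient function of $B$'s view after round $t$: it suffices to simulate the rest of the protocol without $A$. Similarly, $\beta_t$ is an efficient function of $A$'s view.

Take messages $x\ne y$ and $z$, and an attacker who controls everybody but $A$. Let $a$ be uniform on $\{x,y\}$. The attacker earns 1 if $a=x$ and the message executed for $B$ is $z$, or if $a=y$ and it is not $z$. Otherwise he earns 0. This is the example in the introduction, and $v=1/2$.

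Let $G_1,\dots,G_R$ be disjoint events of the honest execution, with $R$ fixed and $G_t$ efficiently decidable from $B$'s view after round $t$. The attacker follows the protocol with $b=z$. He can check $G_t$ before posting in round $t$, and if it holds he silences $B$ from that round on. Then $\beta_{t-1}$ is executed for $B$. His other users are fined only with probability $o(1)$, because for each fixed $t$ they are protected against the silence of $B$. If $a=y$, falling silent gains him 1 whenever $\beta_{t-1}\neq z$ and costs him at most $d$. If $a=x$, it costs him at most $1+d\le2$. Writing $\Pr_{a,b}$ for probabilities in the honest execution with messages $a$ and $b$, we obtain the next lemma.

\begin{lemma}[Selective silence]\label{lem:attack}
In a protocol with front-running profit $\varepsilon$, all such messages and events satisfy
\begin{equation}\label{eq:attack}
\sum_{t=1}^R\Big(\Pr\nolimits_{y,z}[G_t,\ \beta_{t-1}\ne z]-d\Pr\nolimits_{y,z}[G_t]-2\Pr\nolimits_{x,z}[G_t]\Big)\le2\varepsilon+o(1).
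\end{equation}
The same holds with the roles of $A$ and $B$ exchanged.
\end{lemma}

\paragraph{Collateral and delay.}

Now let $a$ and $b$ be independent and uniform on $\Sigma$. Let $t_A$ be the first $t\ge0$ with $\alpha_t=a$, and let $t_B$ be the first with $\beta_t=b$. Apply \eqref{eq:attack} to the events
\[
G_t(y)=\{\alpha_t=y\text{ and }\alpha_s\ne y\text{ for }0\le s<t\},
\]
and average over $z$ and over the pairs $x\ne y$. For given $t$ these events are disjoint across $y$, so $\Pr_{x,z}[G_t(y)]$ averages to at most $1/(N-1)$. Also, $t_B\ge t$ implies $\beta_{t-1}\ne b$. Finally, $\Pr[t_A=0]=1/N$, because the setup is independent of $a$. Hence, for every $R\ge0$,
\[
\Pr[t_A\le R,\ t_A\le t_B]\le d\Pr[t_A\le R]+\frac{2R+1}{N-1}+2\varepsilon+o(1).
\]
Splitting the event on the right according to who is first gives
\[
(1-d)\Pr[t_A\le R,\ t_A\le t_B]\le d\Pr[t_B<t_A\le R]+\frac{4(R+1)}{N}+2\varepsilon+o(1).
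\]

Add the same inequality with $A$ and $B$ exchanged. The two events on the left cover $\{\min(t_A,t_B)\le R\}$. The two on the right are disjoint, and each implies $\min(t_A,t_B)\le R-1$. Pass to a subsequence of $\kappa$ along which $\Pr[\min(t_A,t_B)\le R]$ has a limit $F_R$ for every $R$, and put $F_{-1}=0$. Then
\begin{equation}\label{eq:recursion}
(1-d)F_R\le dF_{R-1}+\frac{8(R+1)}N+4\varepsilon .
\end{equation}
If the honest execution has settled by round $R$, then $\alpha_R=a$ except with probability $o(1)$. Therefore
\begin{equation}\label{eq:delay}
T\ge\sum_{R\ge0}(1-F_R).
\end{equation}

Write $\lambda\equiv d/(1-d)$. There are three cases.
\begin{itemize}
\item If $d>1/2$, then $\lambda>1$, and iterating \eqref{eq:recursion} gives $F_R=O(\lambda^R(\varepsilon+1/N))$. So the terms $F_R$ with $\lambda^R(\varepsilon+1/N)\le1$ have a bounded sum, and \eqref{eq:delay} shows that $T$ is at least their number minus a constant.
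\item If $d=1/2$ and $\varepsilon=0$, iterating gives $F_R\le8(R+1)(R+2)/N$. This is at most $1/2$ for $\Omega(\sqrt N)$ values of $R$.
\item If $d<1/2$, use $F_{R-1}\le F_R$ in \eqref{eq:recursion}, together with $1-F_R\le T/(R+1)$, which follows from \eqref{eq:delay}. We get $4\varepsilon\ge1-2d-T/(R+1)-8(R+1)/N$, and we choose $R+1=\lceil\sqrt{TN/8}\,\rceil$.
\end{itemize}
We have proved our first result.

\begin{proposition}[Half the stake is necessary]\label{prop:lower}
Consider any protocol for $n\ge2$ users, with collateral $d$, delay $T$ and front-running profit $\varepsilon$.
\begin{enumerate}
\item If $1/2<d<1$, then $T\ge\log_\lambda\frac1{\varepsilon+1/N}-O(1)$.
\item If $d=1/2$ and $\varepsilon=0$, then $T=\Omega(\sqrt N)$.
\item If $d<1/2$, then
\[
\varepsilon\ge\frac{1-2d}4-\sqrt{\frac{2T}N}-\frac2N .
\]
In particular, $\varepsilon=0$ requires $T=\Omega(N)$.
\end{enumerate}
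\end{proposition}

\section{Preventing front-running via hidden release times}\label{sec:protocol}

We now construct a protocol for any $d>1/2$. Its only cryptographic assumption is \emph{oblivious transfer}. This is an efficient two-party protocol at the end of which a sender holds bits $s_0,s_1$ and a receiver holds an index $c\in\{0,1\}$ and a bit $s$. It has \emph{error} $e$ if, when both parties follow it and $\kappa$ is large, $\Pr[s\ne s_c]\le e$ and no efficient algorithm guesses $c$ from the sender's view, or $s_{1-c}$ from the receiver's view, with probability above $1/2+e$. Oblivious transfer without qualification has negligible error. It exists, for example, under the Diffie--Hellman assumption.

We use it through the following standard result (Goldreich et al., 1987; Goldreich, 2004, Chapters 6 and 7; see Ishai et al., 2014, for identifiable abort). If oblivious transfer exists, then so do digital signatures, and the users can emulate any \emph{dealer}: an efficient trusted algorithm that takes private inputs and returns private outputs and a public output. Up to negligible error, an attacker who controls a proper subset of the users can only choose his inputs, read his outputs and the public one, and then cancel the computation. If he cancels, one of his users is named. This remains true when several dealers are emulated in sequence.\footnote{The contract can read the public output and the name from the posts. For this, run the compiler of Goldreich et al.\ with public-coin zero-knowledge proofs of perfect completeness, each user in turn acting as verifier. Anyone can then see whose post is missing or whose proof fails, and this is never an honest user.}

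Each of our dealers publishes a verification key and signs every value it hands out, with a label stating its owner and purpose. A post that lacks the right signature counts as missing. To \emph{share} a value is to split it into random additive shares, one for each active user, so that all shares are needed to learn anything about it. An \emph{escrow} of user $i$ is a shared value, and $i$ \emph{unlocks} it by posting his own share. The other users do not post theirs.

\paragraph{Release times.}

Let $\eta=(d-1/2)/3$ and $p=1/2+\eta$, so that $d=p+2\eta$. Choose an integer $W$ and a number $g>1$ with $g^W(W+1)/(2W)\le p$. Draw $\tau\in\{1,\dots,M\}$ with $\Pr[\tau=t]$ proportional to $g^t$, where $M=O(\log N)$ is large enough that
\begin{equation}\label{eq:edge}
\Pr[\tau\le2W]\le\frac{\eta}{2WN}.
\end{equation}
The release time of user $i$ is $\tau_i=\tau+k_i$, where the $k_i$ are independent and uniform on $\{0,\dots,W-1\}$. All release times are at most $L\equiv M+W-1$.

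Given $\tau_h=s\ge W$, the variable $k_h$ ranges over some set $\{k_0,\dots,W-1\}$, with probabilities at most $g^W$ times the uniform ones. For $j\ne h$ we have $\Pr[k_j\ge k]=(W-k)/W$, and the uniform average of this over such a set is at most $(W+1)/(2W)$. Hence
\begin{equation}\label{eq:second}
\Pr[\tau_j\ge\tau_h\mid\tau_h=s]\le p\qquad\text{for all }j\ne h\text{ and }W\le s\le L.
\end{equation}

\paragraph{The protocol.}

Identify $\Sigma$ with $\mathbb Z_N$. In the setup, a dealer gives each user $i$ a uniform \emph{mask} $r_i\in\Sigma$. In round 1, each user posts his message plus his mask; a missing post counts as 0. It remains to open the masks.

This is done in \emph{stages}. A stage ends either with settlement or with one user being \emph{dropped} and fined $d$. The users who have not been dropped are active. They share a \emph{list}, which holds a mask or a blank for each dropped user. The \emph{secret} of user $i$ consists of $r_i$ and his share of the list; in the first stage it is just $r_i$. A stage runs as follows, each turn taking one round.

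\begin{enumerate}
\item A dealer draws fresh release times and discloses them to nobody. For each active $i$ and each $t\le L$ it creates an escrow of $i$, which contains $i$'s secret if $t\ge\tau_i$ and a blank otherwise. The dealer of the first stage is the dealer of the setup.
\item In turn $t=1,\dots,L$, every active user unlocks his $t$-th escrow.
\item In turn $L+1$, every active user posts his secret. The contract reconstructs the list, removes the masks, and settles. It executes a fixed message for each user whose entry is blank.
\item If a post is missing in any turn, the stage ends instead, and the user $j$ with the lowest index among those who failed is dropped. The remaining users give the next dealer their secrets and their shares of the last escrow that $j$ unlocked. If this escrow holds a secret, the dealer reconstructs the list and adds $j$'s mask. If it is blank, or if $j$ unlocked none, the whole list becomes blank. The dealer shares the new list \emph{without disclosing which case occurred}.
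\end{enumerate}

A user who cancels a dealer, or gives it an input without a valid signature, is also dropped. In that case the whole list becomes blank and the dealing is repeated, using only the remaining users' masks (or from scratch, during the setup).

We add one detail to the first stage only. For each $i$ with $\tau_i>2W$, the dealer draws a uniform \emph{decoy} in $\Sigma$ and a uniform starting turn in $\{1,\dots,W\}$. It puts the decoy, instead of a blank, in the escrows of $i$ from that turn through turn $2W$. If the next dealer is handed a decoy, it treats it as a mask.

\subsection{Equilibrium}

Fix an environment and an attacker. Up to negligible error, we may assume that the dealers are ideal and that no signature is forged. The attacker then chooses only his masked messages and when to have which of his users dropped. Honest users are never dropped and open their own masks, so they are protected. The delay is $L+2=O(\log N)$.

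The attacker can never read the escrows of his own users, because he lacks an honest share. If there is a single honest user $h$, he reads her escrows as she unlocks them, and we say that the \emph{release} of a stage occurs in turn $\tau_h$. If there are several honest users, he reads no escrow at all, and the release occurs in turn $L+1$. Before the release, a stage shows him only random shares, signatures on them, blanks and decoys.

Call a drop \emph{late} if it occurs in or after the release turn of its stage, and \emph{early} otherwise. Drops during a dealing are early. Call a drop a \emph{loss} if it occurs during a dealing, or if user $j$ is dropped in a turn $t\le\tau_j$. A drop that is not a loss preserves the list and adds the true mask to it, so it does not affect the executed messages.

Let $b^*$ be the profile that would be executed for the attacker's users if there were no loss from the first release on. Until that release the honest masks are hidden, so $b^*$ is independent of $a$, and $E[u(a,b^*)]\le v$. Let $\Lambda$ be the event that a loss does occur from the first release on, and let $D$ be the total number of drops. The attacker's expected payoff is at most $v+\Pr[\Lambda]-dE[D]$. It is therefore enough to show that
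\begin{equation}\label{eq:goal}
\Pr[\Lambda]\le d\,E[D].
\end{equation}

Call a late drop \emph{paired} if there is a next drop and that drop is early, and \emph{single} otherwise. Let $Y$ be the number of single drops, and let $Z$ be 1 if there is a paired drop and 0 otherwise. Then $D\ge Y+2Z$. The first drop from the first release on is late. So if $Z=0$, every drop from then on is single, and hence
\begin{equation}\label{eq:split}
\Pr[\Lambda]\le E[Z]+E[\text{number of single drops that are losses}].
\end{equation}
With several honest users a late drop is never a loss, and \eqref{eq:goal} follows from $Z\le D/2$. Suppose then that $h$ is the only honest user. Call a stage \emph{regular} if $\tau_h\ge W$. We bound the last term of \eqref{eq:split} in three parts.

\emph{Regular stages.} Consider a late drop of user $j$, and condition on $\tau_h$ and on everything the attacker has seen. What he has seen depends on the release times of the current stage only through $\tau_h$. A loss requires $\tau_j\ge\tau_h$, so by \eqref{eq:second} it has conditional probability at most $p$. Whether the drop is single is decided before the release of the next stage, and nothing he sees until then depends on whether the drop was a loss. The two events are thus conditionally independent. Summing over stages, regular stages contribute at most $pE[Y]$.

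\emph{Irregular stages after the first.} Every such stage follows a drop, contains at most one late drop, and by \eqref{eq:edge} each new stage is irregular with probability at most $\eta$. These stages contribute at most $\eta E[D]$.

\emph{An irregular first stage.} If $\tau_h<W$, all release times are below $2W$, so a loss requires a drop by turn $2W$. For $s<W$, let $f(s)$ be the probability of a drop in turns $1,\dots,2W$ when the escrows of $h$ show blanks before turn $s$ and $r_h$ from turn $s$ on. By \eqref{eq:edge}, the contribution is at most $\frac{\eta}{2WN}\sum_sf(s)$. But the attacker sees exactly the same thing when $\tau_h>2W$ and the decoy of $h$ starts in turn $s$ and happens to equal $r_h$. For each $s$ this has probability at least $1/(2WN)$, and these events are disjoint. Hence $E[D]\ge\frac1{2WN}\sum_sf(s)$, and the contribution is at most $\eta E[D]$.

Since $p\ge1/2$, adding up gives
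\[
\Pr[\Lambda]\le pE[Y+2Z]+2\eta E[D]\le(p+2\eta)E[D],
\]
which is \eqref{eq:goal}. This establishes our main positive result.

\begin{proposition}[More than half the stake is sufficient]\label{prop:upper}
Suppose that oblivious transfer exists. For every $d>1/2$ there is a constant $C_d$ such that, for all $n\ge2$ and $N\geq 2$, there is an attack-proof protocol with collateral $d$ and delay at most $C_d\log N$.
\end{proposition}

\noindent By Proposition \ref{prop:lower}, neither the threshold nor the order of the delay can be improved, for any number of users.

\section{Discussion}\label{sec:discussion}

\subsection{Legitimate competition}

An attack-proof protocol does not restrict how the contract orders the messages it executes. For example, it may order them by the bids they contain. Take any Bayes--Nash equilibrium of the game in which the users choose their messages simultaneously, with stakes at most 1, and let each user enter the protocol with his equilibrium message. A user who considers deviating faces an environment: $\mu$ is his belief about the other messages, and $u$ is his expected payoff given these messages. Following the protocol gives him $v$, and no efficient deviation gives him more than $v+o(1)$. So every equilibrium under the veil of ignorance remains an equilibrium, up to $o(1)$, with the same outcome. This holds however easy it is to guess the other users' messages.

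\subsection{What users can infer without oblivious transfer}

Commit-reveal needs only a hash function, and it is natural to ask whether our heavier tool is needed. To answer, we first describe what efficient users can infer about each other when oblivious transfer does not exist.

Consider an efficient protocol between two parties without inputs, and let $X$ and $Y$ now denote their final views. An \emph{efficient event} is a sequence of events $(E_\kappa)$ that can be efficiently decided from the parties' tapes. These events form a Boolean algebra. Fix a non-principal ultrafilter $\cU$ on the set of security parameters, and put $\PP(E)=\lim_{\cU}\Pr[E_\kappa]$. By Stone's theorem, the algebra is that of the clopen subsets of a compact space $\Omega$. By compactness $\PP$ is countably additive on it, so it extends to a probability measure, with expectation $\EE$.

An efficient function with values in a fixed finite set, which we call \emph{simple}, thereby becomes a random variable on $\Omega$. Joint distributions of simple functions on $\Omega$ are the limits along $\cU$ of the actual ones. Let $\cA$ be the $\sigma$-field generated by the simple functions of $X$ and the null sets, and define $\cB$ from $Y$ in the same way. The simple functions of $X$ are dense in $L^2(\cA)$, and likewise for $Y$.

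Let $P$ and $Q$ be the conditional expectations given $\cA$ and $\cB$, seen as orthogonal projections on $L^2(\Omega)$. If they commute, their product is the conditional expectation given $\cA\cap\cB$, which means that $\cA$ and $\cB$ are independent given $\cA\cap\cB$. We show in four steps that if they do not commute, then oblivious transfer exists. We use a theorem of Wullschleger (2007): there is an absolute constant $e_0>0$ such that oblivious transfer with error $e_0$ implies oblivious transfer.\footnote{His definition also tells the guessing algorithm whether $s=s_c$. This raises its success probability by at most the error, and so affects only $e_0$. The reduction is black-box and works separately for each security parameter, so it applies to circuits and to any infinite set of parameters.}

\paragraph{Step 1: two statistics that forecast each other.}

The operator $S=PQP$ is self-adjoint with spectrum in $[0,1]$, and
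\[
\|(I-P)QPf\|^2=\langle(S-S^2)f,f\rangle .
\]
If $S=S^2$, then $QP=PQP$, and taking adjoints gives $PQ=QP$. So $S\ne S^2$, and the spectrum of $S$ on $L^2(\cA)$ contains some $\rho^2$ with $0<\rho<1$. Take unit vectors $\phi\in L^2(\cA)$ with $\|S\phi-\rho^2\phi\|\to0$, and put $\psi=Q\phi/\rho$. Then $\|\psi\|\to1$ and $\|P\psi-\rho\phi\|\to0$. Since $\EE[S\phi]=\EE[\phi]$ and $\rho<1$, both means tend to 0. After approximating, centering and rescaling, we find for every $\zeta>0$ simple functions $\phi(X)$ and $\psi(Y)$, of mean 0 and variance 1 on $\Omega$, such that
\begin{equation}\label{eq:eigen}
\|P\psi-\rho\phi\|\le\zeta,\qquad\|Q\phi-\rho\psi\|\le\zeta .
\end{equation}
Note that $\rho$ does not depend on $\zeta$.

\paragraph{Step 2: Gaussian sums.}

On the product of $m$ copies of $\Omega$, let $U=m^{-1/2}\sum_i\phi_i$ and $V=m^{-1/2}\sum_i\psi_i$. Given $\cA^{\otimes m}$, the $\psi_i$ are independent and bounded. The conditional mean of $V$ differs from $\rho U$ by $m^{-1/2}\sum_i(P\psi-\rho\phi)_i$. The terms of this sum are independent and centered, so by \eqref{eq:eigen} the difference has norm at most $\zeta$. By the law of large numbers, the conditional variance of $V$ tends in probability to $1-\|P\psi\|^2$, which is within $2\zeta$ of $1-\rho^2$.

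Let first $m\to\infty$ and then $\zeta\to0$. By the Berry--Esseen theorem, the expected Kolmogorov distance between the law of $V$ given $\cA^{\otimes m}$ and the normal law $\mathcal N(\rho U,1-\rho^2)$ tends to 0. Symmetrically, the law of $U$ given $\cB^{\otimes m}$ approaches $\mathcal N(\rho V,1-\rho^2)$. Each of $U$ and $V$ is asymptotically standard normal.

\paragraph{Step 3: from $\Omega$ back to efficient algorithms.}

Run the protocol a fixed number $m'$ of times, independently. Let $\Phi$ be any function of the values $(\phi_i,\psi_i)_{i\le m'}$, and let $\Gamma$ be an efficient $\pm1$-valued function of $X_1,\dots,X_{m'}$. We claim that
\begin{equation}\label{eq:transfer}
\lim_\cU\big|E[\Gamma\Phi]\big|\le\EE\Big|\EE\big[\Phi\mid\cA^{\otimes m'}\big]\Big| ,
\end{equation}
and symmetrically for the other party.

Indeed, $\Phi$ is a finite linear combination of products $\prod_i\one[\phi_i=x_i]\,\one[\psi_i=y_i]$. For each value $y$ of $\psi$, choose a simple function $h_y(X)\in[0,1]$ within $\xi$ of $\PP(\psi=y\mid\cA)$ in $L^1$. In each product, replace $\one[\psi_i=y_i]$ by $h_{y_i}(X_i)$, one $i$ at a time. To bound the effect of one replacement on the expectation of $\Gamma$ times the product, fix the other runs, for each $\kappa$, at the values that make the effect largest. What multiplies $\one[\psi_i=y_i]-h_{y_i}(X_i)$ is then a simple function of $X_i$ bounded by 1, so in the limit the effect is at most $\xi$. After all replacements, $\Phi$ has become a function $\tilde\Phi$, and $\lim_\cU|E[\Gamma\tilde\Phi]|\le\EE|\tilde\Phi|$. As $\xi\to0$, $\tilde\Phi$ tends to $\EE[\Phi\mid\cA^{\otimes m'}]$ in $L^1$. This proves \eqref{eq:transfer}.

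\paragraph{Step 4: oblivious transfer.}

Fix $e>0$. In one \emph{attempt}, the parties run the protocol $2m$ times and form two pairs $(U_0,V_0)$ and $(U_1,V_1)$ as in Step 2. Let $J=[K,K+\delta]$, with $0<\delta<K$. The first party, who is the sender, accepts if $|U_0|,|U_1|\in J$, and sets $s_i=\operatorname{sign}U_i$. The receiver accepts if, for some $c$, $|V_c|\in J$ and $|V_{1-c}|\le\delta$, and sets $s=\operatorname{sign}V_c$. Both announce whether they accept. These rules are finite tables in the values of simple functions, so they are efficient. Let $H$ be the event that both accept, and let $\pi$ be its probability.

Suppose first that the two pairs are exactly standard normal with correlation $\rho$. Then $\pi>0$. On $H$, given all absolute values, the odds that $s\ne s_c$ are at most $\exp(-2\rho K^2/(1-\rho^2))$, which is below $e$ for large $K$. When $|U_0|=|U_1|$, the receiver is equally likely to accept with either value of $c$. When $V_{1-c}=0$, the sender is equally likely to accept with either sign of $U_{1-c}$. The densities are continuous and positive, so for small $\delta$ each of
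\[
\Pr[H,\ s\ne s_c],\qquad E\big|E[\one_H(-1)^c\mid U_0,U_1]\big|,\qquad E\big|E[\one_H\,s_{1-c}\mid V_0,V_1]\big|
\]
is strictly below $e\pi$.

All the events involved are finite unions of products of intervals. So by Step 2 we can fix $\zeta$ and $m$ such that the same three inequalities hold on $\Omega^{2m}$, with the conditioning on $\cA^{\otimes2m}$ and $\cB^{\otimes2m}$ respectively. On $H$ the announcements are constant. By \eqref{eq:transfer}, therefore, the limiting expectation of $\one_H(-1)^c$ times any efficient $\pm1$ guess of the sender is at most $e\pi$ in absolute value. The same holds for $\one_Hs_{1-c}$ and the receiver.

The parties make a fixed number $l$ of attempts, with $(1-\pi)^l<e$, and use the first one that both accept. If there is none, they output arbitrary values. Fixing the other attempts as in Step 3, we see that attempt $i$ contributes at most $(1-\pi)^{i-1}e\pi$ to the correlation of a guess with its target, and at most as much to $\Pr[s\neq s_c]$. Hence, in the limit along $\cU$, we have $\Pr[s\ne s_c]\le2e$, and every efficient guess succeeds with probability at most $1/2+e$.

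Apply this to the best circuits of size $\kappa^j$. It shows that, for each $j$, there are infinitely many $\kappa$ at which the error against such circuits is at most $3e$. Choose one such $\kappa_j$ for each $j$, increasing in $j$. On the set $\{\kappa_j\}$ we have oblivious transfer with error $3e$. Taking $3e\le e_0$ completes the proof of the following lemma.

\begin{lemma}[All inference is common knowledge]\label{lem:common}
If oblivious transfer does not exist, then in every efficient two-party protocol $\cA$ and $\cB$ are independent given $\cA\cap\cB$.
\end{lemma}

\subsection{Optimality of commit-reveal}

With two users, commit-reveal works with slightly less than the full stake. Let $A$ commit, let $B$ post his message in the clear (a fixed message is used if he does not), and let $A$ reveal. If she does not, she is fined and $B$ posts a uniformly random message for her. A hiding commitment gives $B$ no advantage. With a statistically binding one, $A$ can only exchange her message for a random one, which gains her at most $1-1/N$. So $d=1-1/N$ suffices. We now show that, without oblivious transfer, nothing smaller does.

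Suppose that oblivious transfer does not exist. Take a protocol for $n\ge2$ users with finite delay $T$, and an integer $k\le N$ with $\theta\equiv1-1/k-d>0$. Single out $A$ and $B$ as in Section \ref{sec:problem}, and let $a$ and $b$ be independent and uniform on a set of $k$ messages. This is a two-party protocol, in which $A$ draws the tapes of users $3,\dots,n$ and sends them to $B$. Let $\cA_t$ and $\cB_t$ be the $\sigma$-fields on $\Omega$ of the two views after round $t$, and define the beliefs
\[
p_t(x)=\PP(a=x\mid\cB_t),\qquad q_t(z)=\PP(b=z\mid\cA_t).
\]
Apply Lemma \ref{lem:common} to the protocol stopped in round $t\ge1$, after $A$ has posted and before $B$ has. It shows that $\cA_{t-1}$ and $\cB_t$ are independent given $\cC_t\equiv\cA_{t-1}\cap\cB_t$. In particular, $p_t$ and $q_{t-1}$ are the laws of $a$ and $b$ given $\cC_t$.

Let $\gamma=\theta/(4k)$, and let $\sigma$ be the first round in which one of the two beliefs gives one of the $k$ messages probability below $\gamma$. The beliefs are uniform in round 0 and degenerate after settlement. So $\sigma\ge1$, and $\PP(\sigma\le R)\ge1/2$ for an integer $R\ge2T$. Exchanging the names of $A$ and $B$ if necessary, the disjoint events
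\[
H_t=\{\sigma\ge t,\ \min\nolimits_xp_t(x)<\gamma\},\qquad1\le t\le R,
\]
have total probability at least $1/4$. Because the $\cC_t$ are increasing, $H_t\in\cC_t$.

On $H_t$ we can choose among the $k$ messages, in a $\cC_t$-measurable way, $x$, $y$ and $z$ such that
\[
p_t(x)<\gamma,\qquad p_t(y)\ge\frac1k,\qquad\PP(a=y,\ \beta_{t-1}=z\mid\cC_t)\le\frac{p_t(y)}k .
\]
Then $x\ne y$, and $q_{t-1}(z)\ge\gamma$ because $\sigma\geq t$. Some fixed triple $(x,y,z)$ is chosen on events $G_t\subseteq H_t$, $G_t\in\cC_t$, of total probability at least $1/(4k^3)$. Given $\cC_t$, the pair $(a,\beta_{t-1})$ is independent of $b$. Conditioning on values of $a$ and $b$ multiplies probabilities by $k^2$. Hence the $t$-th term of \eqref{eq:attack}, evaluated on $\Omega$, is at least
\[
k^2\,\EE\big[\one_{G_t}\,q_{t-1}(z)\,\big(\theta p_t(y)-2p_t(x)\big)\big]\ge k^2\gamma\,\frac\theta{2k}\,\PP(G_t)=\frac{\theta^2}8\,\PP(G_t).
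\]
Each $G_t$ lies in $\cB_t$, so it can be approximated arbitrarily well by an event that is efficiently decidable from $B$'s view after round $t$. We make the approximations disjoint by removing the earlier ones from the later ones. Lemma \ref{lem:attack} then gives $2\varepsilon\ge\theta^2/(32k^3)$, and we have the following proposition.

\begin{proposition}[Oblivious transfer is necessary]\label{prop:ot}
If oblivious transfer does not exist, every protocol for $n\geq2$ users with finite delay and collateral $d$ has front-running profit at least
\[
\frac{(1-1/k-d)^2}{64k^3}
\]
for every $k\le N$ with $d<1-1/k$. Consequently, for $1/2<d<1-1/N$, an attack-proof protocol with finite delay exists if and only if oblivious transfer exists.
\end{proposition}

\noindent The bound does not depend on $T$, so revealing more slowly does not help.

For protocols whose only cryptographic tool is an ideal hash function, the bound is unconditional. To see this, let ``efficient'' mean making polynomially many queries to a random oracle, with no limit on other computation. Give independent runs independent oracles by prefixing the queries, and whenever the proof fixes the other runs, fix the rest of the oracle too. The argument is otherwise unchanged. In this model oblivious transfer does not exist, because it implies key agreement (Gertner et al., 2000), which is impossible (Impagliazzo and Rudich, 1989).

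\section{Extensions to the protocol}

\subsection{Very long messages}

If a tiny profit $\varepsilon>0$ is tolerable, the delay need not depend on $N$. Omit the decoys, and replace \eqref{eq:edge} by $\Pr[\tau\le2W]\le\min\{\eta,\varepsilon\}$. An irregular first stage now contributes at most $\varepsilon$ to \eqref{eq:split}, and the rest of the proof is unchanged. For every $d>1/2$, this gives front-running profit at most $\varepsilon$ with delay $O(\log(1/\varepsilon))$, for any $n$ and $N$. By Proposition \ref{prop:lower}, this order is optimal whenever $N\ge1/\varepsilon$.

\subsection{Two users}\label{sec:two}

With two users the attacker has a single address, and a variant of the protocol of Gordon and Katz (2010) works at every level of collateral. The dealer draws the masks and a secret integer $\tau\ge1$. Write $w_t=\Pr[\tau=t]$ and $S_t=\Pr[\tau>t]$, with $w_0=0$. After posting their masked messages, the users unlock escrows alternately, $A$ in odd turns and $B$ in even ones. The escrow of turn $t$ contains
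\begin{itemize}
\item an independent uniform element of $\Sigma$, if $t<\tau$;
\item the mask of the user who unlocks it, if $t\in\{\tau,\tau+1\}$;
\item a signed statement of both masks, if $t\ge\tau+2$. The user who reads it posts it, and the contract settles.
\end{itemize}
A user who misses his turn, or cancels the setup, is fined. The other user then opens her own message and posts her share of the last escrow he unlocked, whose content is used as his mask. If he unlocked none, she posts a uniformly random message for him. The delay is at most $E[\tau]+4$.\footnote{When $\tau$ is geometric, the dealer replaces it by $\min\{\tau,\kappa\}$, which has a negligible effect.}

An attacker who quits before reading any escrow earns at most $v$. Otherwise, condition on his coins, his outputs from the dealer and the masked messages, which are jointly independent of the honest message $a$. This fixes his own message $b$. Let
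\[
\Delta(a)=\frac1N\sum_{b'}u(a,b')-u(a,b)\in[-1,1],\qquad\bar\Delta=E_\mu[\Delta(a)].
\]
A random message is available under the veil of ignorance, so
\begin{equation}\label{eq:mix}
E_\mu[u(a,b)]+\chi\bar\Delta\le v\qquad\text{for all }\chi\in[0,1].
\end{equation}

Each escrow he reads before the signed statement points to a candidate for $a$. For a turn $t$ of the honest user, let $\nu_t(y)$ be the probability that, when all earlier candidates are uniform, he has not yet quit and would quit on seeing the candidate $y$. Suppose that he quits right after turn $t$. If $\tau>t$, the candidate is uniform and his message is replaced by a uniform one. If $\tau=t$, the candidate is $a$ and his message is again replaced. If $\tau=t-1$, the candidate is $a$ and his message is unchanged. If $\tau<t-1$, quitting only costs him the fine. His payoff therefore exceeds $E_\mu[u(a,b)]$ by at most
\begin{equation}\label{eq:two}
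\chi\bar\Delta+\sum_{t,y}\nu_t(y)\Big(\mu(y)\big(w_t\Delta(y)-d(w_t+w_{t-1})\big)-\frac{dS_t}N\Big),
\end{equation}
where $\chi=\sum_{t,y}\nu_t(y)S_t/N$ is the probability that he quits after a turn $t<\tau$.

Every term of the sum in \eqref{eq:two} is nonpositive if
\begin{equation}\label{eq:hazard}
w_t\le\lambda\,(w_{t-1}+S_t/N)\qquad\text{for all }t,
\end{equation}
and then the protocol is attack-proof by \eqref{eq:mix}. For $0<d<1/2$, take $\tau$ geometric with $w_t=\lambda S_t/N$, so that $E[\tau]=1+N/\lambda$. For $d\ge1/2$, let $w_t=\lambda w_{t-1}+1/(2N)$ for as long as the total mass stays at most $1/2$, say up to $t=t_0$. Afterwards keep $w_t=w_{t_0}$ until the mass is used up, the last term being possibly smaller. Condition \eqref{eq:hazard} holds because $\lambda\ge1$ and $S_t\ge1/2$ for $t\le t_0$. If $\lambda=1$, then $w_t=t/(2N)$ for $t\le t_0$, so $t_0=\Theta(\sqrt N)$ and $\tau=O(\sqrt N)$. If $\lambda>1$, then $t_0\le\log_\lambda N+1$. The maximality of $t_0$ gives $(\frac\lambda{\lambda-1}+\lambda+1)\,w_{t_0}>1/2$, so $\tau\le\log_\lambda N+O(1)$.

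Finally, let $d<1/2$ and take $\tau$ uniform on $\{1,\dots,L\}$, so that $w_t\le(w_t+w_{t-1})/2$ for $t\ge2$. For each $y$ we have $\chi+\sum_t\nu_t(y)(w_t+w_{t-1})\le1$, because the terms are probabilities of disjoint events given $a=y$. Hence \eqref{eq:two} is at most
\[
\chi\bar\Delta+(1-\chi)\,E_\mu\big[\max\{\Delta(a)/2-d,\,0\}\big]+\frac1L .
\]
By convexity, $\max\{\Delta/2-d,0\}\le(1-2d)(1+\Delta)/4$ on $[-1,1]$. After this substitution the coefficient of $\bar\Delta$ lies in $[0,1]$, so by \eqref{eq:mix} the attacker earns at most $v+(1-2d)/4+1/L$. Together with Proposition \ref{prop:lower}, these derivations give our last result.

\begin{proposition}[Two users]\label{prop:two}
Suppose that oblivious transfer exists and $n=2$. As $N\to\infty$, the least delay of an attack-proof protocol is
\[
\begin{cases}
\log_{d/(1-d)}N+O(1)&\text{if }1/2<d<1,\\
\Theta(\sqrt N)&\text{if }d=1/2,\\
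\Theta(N)&\text{if }0<d<1/2.
\end{cases}
\]
If $0\le d<1/2$, $T\to\infty$ and $T/N\to0$, the least front-running profit among protocols with delay at most $T$ tends to $(1-2d)/4$.
\end{proposition}

\section{Conclusion}

For messages of realistic length, a smart contract acting alone needs the full stake as collateral if it uses only hash functions, and just over half the stake if it uses oblivious transfer. To go lower, a designer must leave our model, for example by trusting a committee or by bounding the attacker's computing speed. We close with the limits of these results.

Our protocols are meant to locate the threshold and are not ready for deployment. Their setup is a general secure computation, which we do not count in the delay, and each fined user forces another one. We also set aside transaction fees and assume that posts cannot be censored. An attacker who can censor could have an honest user fined.

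We ask for one protocol that protects every application with a given stake. A contract that knows the attacker's payoff and beliefs may need less collateral, or none, as in the case of hard guessing in Canidio and Danos (2023). We also treat the set of participants as public, so what an attacker learns from participation alone is part of his benchmark.

Two mathematical questions remain. With three or more users and $d\le1/2$, we prove that the delay is exponential in the message length, but we do not determine its order. And Proposition \ref{prop:ot} assumes that the expected delay does not grow with the security parameter, and yields oblivious transfer only for circuits and for infinitely many parameters. We do not know whether these restrictions can be removed.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abreu, D. and M. Brunnermeier (2003). Bubbles and crashes. \emph{Econometrica} 71.

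Andrychowicz, M., S. Dziembowski, D. Malinowski, and \L. Mazurek (2014). Secure multiparty computations on Bitcoin. \emph{IEEE Security and Privacy}.

Beimel, A., Y. Lindell, E. Omri, and I. Orlov (2011). $1/p$-secure multiparty computation without honest majority and the best of both worlds. \emph{CRYPTO}.

Bentov, I. and R. Kumaresan (2014). How to use Bitcoin to design fair protocols. \emph{CRYPTO}.

Boneh, D. and M. Naor (2000). Timed commitments. \emph{CRYPTO}.

Breidenbach, L., P. Daian, F. Tram\`er, and A. Juels (2018). Enter the Hydra: Towards principled bug bounties and exploit-resistant smart contracts. \emph{USENIX Security}.

Canidio, A. and V. Danos (2023). Commitment against front-running attacks. arXiv:2301.13785.

Carlsson, H. and E. van Damme (1993). Global games and equilibrium selection. \emph{Econometrica} 61.

Chen, H., X. Zheng, J. Li, and I. Eyal (2026). Time is money: Incentivized causal transaction ordering. arXiv:2607.11496.

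Chitra, T., M. Ferreira, and K. Kulkarni (2023). Credible, optimal auctions via public broadcast. arXiv:2301.12532.

Chor, B., S. Goldwasser, S. Micali, and B. Awerbuch (1985). Verifiable secret sharing and achieving simultaneity in the presence of faults. \emph{FOCS}.

Cleve, R. (1986). Limits on the security of coin flips when half the processors are faulty. \emph{STOC}.

Cr\'epeau, C., K. Morozov, and S. Wolf (2004). Efficient unconditional oblivious transfer from almost any noisy channel. \emph{SCN}.

Ferreira, M. and S. M. Weinberg (2020). Credible, truthful, and two-round (optimal) auctions via cryptographic commitments. \emph{EC}.

Ganesh, A. and Q. Zhang (2025). Truthful, credible, and optimal auctions for matroids via blockchains and commitments. arXiv:2507.04592.

Garay, J., J. Katz, B. Tackmann, and V. Zikas (2015). How fair is your protocol? A utility-based approach to protocol optimality. \emph{PODC}.

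Garimidi, P., J. Bonneau, and L. Heimbach (2025). On the limits of encrypted mempools. a16z crypto.

Gertner, Y., S. Kannan, T. Malkin, O. Reingold, and M. Viswanathan (2000). The relationship between public key encryption and oblivious transfer. \emph{FOCS}.

Goldreich, O. (2004). \emph{Foundations of Cryptography, Volume II}. Cambridge University Press.

Goldreich, O., S. Micali, and A. Wigderson (1987). How to play any mental game. \emph{STOC}.

Gordon, S. D. and J. Katz (2010). Partial fairness in secure two-party computation. \emph{EUROCRYPT}.

Haitner, I., N. Makriyannis, and E. Omri (2018). On the complexity of fair coin flipping. \emph{TCC}.

Haitner, I., N. Mazor, R. Shaltiel, and J. Silbak (2019). Channels of small log-ratio leakage and characterization of two-party differentially private computation. \emph{TCC}.

Haitner, I., K. Nissim, E. Omri, R. Shaltiel, and J. Silbak (2018). Computational two-party correlation: A dichotomy for key-agreement protocols. \emph{FOCS}.

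Impagliazzo, R. and S. Rudich (1989). Limits on the provable consequences of one-way permutations. \emph{STOC}.

Ishai, Y., R. Ostrovsky, and V. Zikas (2014). Secure multi-party computation with identifiable abort. \emph{CRYPTO}.

Kilian, J. (2000). More general completeness theorems for secure two-party computation. \emph{STOC}.

Moran, T., M. Naor, and G. Segev (2009). An optimally fair coin toss. \emph{TCC}.

Passerat-Palmbach, J. (2026). SoK: Encrypted mempools through the MEV lens. Cryptology ePrint Archive 2026/1643.

Witsenhausen, H. (1975). On sequences of pairs of dependent random variables. \emph{SIAM Journal on Applied Mathematics} 28.

Wullschleger, J. (2007). Oblivious-transfer amplification. \emph{EUROCRYPT}. Full version: arXiv:cs/0608076, Chapters 6 and 7.

\endgroup
\end{document}
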